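\documentclass{amsart}

\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\G{{\Gamma}}
\def\n{{\mathfrak n}}
\def\j{{\mathfrak j}}
\def\Sbar{\overline{S}}
\def\Xbar{\overline{X}}
\def\pibar{\overline{\pi}}

\newcommand\Aut{\operatorname{Aut}}
\newcommand\Hom{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[The Birman Sequence and the Johnson Kernel]{The Birman Exact Sequence
Does Not Virtually Split over the Johnson Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\ge 2$. Fix a point $x\in S$
and set $\pi=\pi_1(S,x)$. Write $\G_g$ and $\G_{g,1}$ for the mapping class
groups of $S$ and $(S,x)$. They are related by the {\it Birman exact sequence}
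\begin{equation}
\label{birman}
1 \to \pi \to \G_{g,1} \stackrel{p}{\to} \G_g \to 1.
\end{equation}
A {\it section} over a subgroup $N$ of $\G_g$ is a homomorphism
$s:N\to\G_{g,1}$ for which $p\circ s$ is the inclusion. When $N$ is torsion
free, there is one precisely when the universal curve over the quotient of
Teichm\"uller space by $N$ has a continuous section. Here we show that, in genus
at least 3, sections are already obstructed by arbitrarily high powers of
separating Dehn twists.

\begin{theorem}
\label{main}
Let $g\ge 3$. If a subgroup $N$ of $\G_g$ contains a non-zero power of the Dehn
twist about each separating simple closed curve, then (\ref{birman}) has no
section over $N$.
\end{theorem}

The exponent may depend on the curve, and $N$ need not be normal.

The {\it Torelli group} $T_g$ consists of the elements of $\G_g$ that act
trivially on $H=H_1(S;\Z)$. The {\it Johnson kernel} $K_g$ is generated by the
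separating twists. When $g\ge3$ it has infinite index in $T_g$
\cite{johnson:2}. When $g=2$ it equals $T_2$, which is free by a theorem of Mess
\cite{mess}, so that a section exists. This gives a complete answer for $K_g$.

\begin{corollary}
\label{kernel}
The sequence (\ref{birman}) has a section over some finite index subgroup of
$K_g$ if and only if $g=2$.
\end{corollary}

Denote the lower central series of a group $G$ by
$G=L^1G\supseteq L^2G\supseteq\cdots$. Theorem~\ref{main} does not apply to the
groups $L^kT_g$ with $k\ge3$. We treat these by another method.

\begin{theorem}
\label{lcs}
If $k\ge 2$ and $g\ge 8k-4$, then (\ref{birman}) has no section over $L^kT_g$.
Consequently it has none over the $k$th term of the Johnson filtration.
\end{theorem}

I have not been able to decide whether, for a fixed $g\ge3$, there is a section
over $L^kT_g$ when $k$ is very large.

Hubbard \cite{hubbard} proved that the universal curve over Teichm\"uller space
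has no holomorphic section when $g\ge3$. Torsion rules out a section over $\G_g$
itself \cite{farb-margalit}. That there is none over a finite index subgroup was
announced by Mess \cite{mess:unit}, and was proved for $g\ge4$ by Chen and
Salter \cite{chen-salter}. Their theorem applies, more generally, to finite
index subgroups of $T_g$, and is the closest earlier result. It depends on
bounding pair maps, no non-zero power of which lies in $K_g$. To my knowledge,
even the existence of a section over $K_g$ itself was open in every genus
$g\ge3$.

Like Mess and Chen--Salter, we first determine the lifts of Dehn twists, and
then study the mapping classes that push a subsurface around its complement.
These form a central extension of a closed surface group, whose second
cohomology is the source of their obstruction. The intersection with $K_g$ has
free image in that surface group, so we need a different one. We show that a
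section singles out exactly one of any three subsurfaces whose complement is a
pair of pants. The tool for this is the family of trees studied by Kent,
Leininger and Schleimer \cite{kls}. It follows that a section in genus $g$
produces one in genus $g-1$. In genus 3 it selects one summand from each
decomposition of $H$ into three symplectic planes, and whether a plane is
selected does not depend on the decomposition. This contradicts the integral
form of the Kochen--Specker Theorem \cite{kochen-specker} proved by Ben-Zvi, Ma
and Reyes \cite{bmr}.

The proof of Theorem~\ref{lcs} is in Section~\ref{deep}. It combines the same
trees with a nilpotence theorem of Ershov and He \cite{ershov-he}, which is the
origin of the bound on $g$. The idea of using irreducibility in the Zariski
topology is taken from Church, Ershov and Putman \cite{cep}.

\section{Preliminaries}

Background for this section can be found in \cite{farb-margalit} and
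\cite{serre}.

A {\it curve} is an essential simple closed curve, and $t_c$ is the twist about
the curve $c$. Curves and subsurfaces are considered up to isotopy. If $Y$ is a
subsurface, then $Y'$ denotes the closure of its complement and $\G(Y)$ the
group of elements of $\G_g$ supported in $Y$. For a subgroup $N$ of $\G_g$, set
$N(Y)=N\cap\G(Y)$. We regard $\G_{g,1}$ as a subgroup of $\Aut\pi$, and $\pi$ as
the group of inner automorphisms. A {\it lift} of $f\in\G_g$ is an element of
$p^{-1}(f)$.

Let $c$ be a union of disjoint, pairwise non-isotopic separating curves. Denote
by $X(c)$ the tree dual to its preimage in the universal cover of $S$. Each
vertex $v$ is a region that covers one of the subsurfaces into which $c$ cuts
$S$. We call this subsurface the {\it type} of $v$. The stabilizer
$\pi_v\subset\pi$ is a non-abelian free group, and its maximal peripheral
subgroups are the stabilizers $\pi_e$ of the edges $e$ at $v$. The stabilizers
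of distinct edges intersect trivially.

Vertices and edges are determined by their stabilizers. So each
$\phi\in\G_{g,1}$ induces an isomorphism $X(c)\to X(p(\phi)c)$. If $p(\phi)$
preserves each complementary subsurface, this is an automorphism that preserves
types. Since adjacent vertices have different types, a group of such
automorphisms that preserves a non-empty bounded subtree fixes one of its
vertices.

\begin{lemma}
\label{local}
Suppose that $f\in\G_g$ preserves each of the subsurfaces into which $c$ cuts
$S$. Let $v$ be a vertex of type $Y$, and let $\phi$ be a lift of $f$ that fixes
$v$.
\begin{enumerate}
\item If $f$ is the identity on $Y$, then it has a unique lift $f_v$ that is the
identity on $\pi_v$. We have $\phi=wf_v$ with $w\in\pi_v$, and $\phi$ fixes an
edge $e$ at $v$ if and only if $w\in\pi_e$.
\item If $f$ is pseudo-Anosov on $Y$, then the subgroup of $\pi_v$ fixed by
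$\phi$ is contained in $\pi_e$ for some edge $e$ at $v$, and $\phi$ fixes at
most one edge at $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, $f_v$ is obtained by lifting a representative of $f$ to the
universal cover so that it is the identity on the region $v$. It fixes every
edge at $v$, and is unique as $\pi_v$ has trivial centralizer in $\pi$. The
element $\phi f_v^{-1}$ of $\pi$ fixes $v$, and so lies in $\pi_v$.

A pseudo-Anosov map fixes no non-peripheral conjugacy class, and a subgroup of
$\pi_v$ that consists of peripheral elements lies in a single $\pi_e$. This
gives the first claim of (2). The second follows, for if $\phi$ fixes $e$, then
it is the identity on $\pi_e$.
\end{proof}

Now let $c$ be a single separating curve, and let $t=t_c$. Then $t_v$ is defined
for every vertex $v$. Order the two sides of $c$. If $e$ is an edge with ends
$v,v'$, taken in this order, then $\gamma_e=t_vt_{v'}^{-1}$ generates $\pi_e$.
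The $\gamma_e$ are all conjugate in $\pi$. Since $t_v$ commutes with $\gamma_e$,
\begin{equation}
\label{gamma}
t_v^n\, t_{v'}^{-n}=\gamma_e^n.
\end{equation}
Together with Lemma~\ref{local}(1), this yields:

\begin{lemma}
\label{star}
Let $n\neq0$. The fixed set of $t_v^n$ in $X(c)$ is the closed star of $v$. A
lift of $t^n$ that is not of this form fixes at most one edge. \qed
\end{lemma}

\begin{lemma}
\label{elliptic}
Let $Y$ be one side of the separating curve $c$. Suppose that $\phi$ and $\psi$
are commuting lifts of $f\in\G(Y)$ and $h\in\G(Y')$. If $h$ is pseudo-Anosov on
$Y'$, then $\phi$ fixes a vertex of $X(c)$.
\end{lemma}

\begin{proof}
If not, $\phi$ has an axis, on which $\psi$ acts by a translation. There are
then integers $a\neq 0$ and $b$ such that $\psi^a\phi^b$ fixes the axis
pointwise. This contradicts Lemma~\ref{local}(2), as $h^af^b$ is pseudo-Anosov
on $Y'$.
\end{proof}

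Finally, we need a supply of pseudo-Anosov maps. Suppose that the connected
subsurface $Z$ contains a non-peripheral curve $c$ which bounds a one-holed
torus in $Z$. Let $c'$ be its image under a high power of a pseudo-Anosov map of
$Z$. Then $c$ and $c'$ separate $S$, fill $Z$, and have intersection number
greater than 2. By Thurston's construction \cite{thurston},
\begin{equation}
\label{pa}
\parbox{4in}{$t_c$ and $t_{c'}$ freely generate a group in which every element
not conjugate to a power of a generator is pseudo-Anosov on $Z$.}
\end{equation}

\section{The Position of the Marked Point}

In this section and the next, $g\ge3$, the group $N$ contains a non-zero power
of every separating twist, and $s$ is a section over $N$.

A {\it piece} is a connected subsurface of $S$ with one boundary component whose
genus is at least 1 and at most $g-2$. A {\it tripod} is a triple of disjoint
pieces whose complement is a pair of pants. If $Z$ is the complement of one or
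two members of a tripod, then (\ref{pa}) shows that some element of $N(Z)$ is
pseudo-Anosov on $Z$.

We say that a piece $Y$ is {\it occupied} if $s(N(Y'))$ fixes a vertex of type
$Y$ in $X(\partial Y)$. Informally, $s$ then places the marked point in $Y$.

\begin{proposition}
\label{vertex}
Let $Y$ be a piece, and let $t=t_{\partial Y}$.
\begin{enumerate}
\item If $Y$ is occupied, then $s(N(Y'))$ fixes exactly one vertex $v(Y)$ of
type $Y$.
\item If $Y$ is unoccupied, then there is exactly one vertex $v(Y)$ such that
$s(t^n)=t_{v(Y)}^n$ whenever $t^n\in N$. It has type $Y'$.
\end{enumerate}
In both cases $s(N(Y'))$ fixes $v(Y)$, and $v(fY)=s(f)v(Y)$ for all $f\in N$.
\end{proposition}

\begin{proof}
Choose $h\in N(Y')$ that is pseudo-Anosov on $Y'$, and set $\psi=s(h)$. The path
between two vertices of type $Y$ passes through one of type $Y'$. So (1) follows
from Lemma~\ref{local}(2).

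Suppose that $Y$ is unoccupied. Let $\phi=s(t^n)$, where $n\ne0$. Its fixed set
is non-empty by Lemma~\ref{elliptic}, and is preserved by $s(N(Y'))$, as $t$ is
central in $\G(Y')$. By Lemma~\ref{star} it is a vertex, an edge or a star.
Since $Y$ is unoccupied, it must be either a vertex $v$ of type $Y'$ or the star
of such a vertex. Write $\phi=wt_v^n$ with $w\in\pi_v$. Since $\psi$ fixes $v$,
it commutes with $t_v$, and therefore fixes $w$. By Lemma~\ref{local}, $\phi$
fixes an edge. So its fixed set is the star of $v$, and $\phi=t_v^n$. Passing to
a common multiple shows that $v$ does not depend on $n$.

The last assertion follows from uniqueness, since conjugation by $f\in N$ takes
$N(Y')$ to $N(fY')$ and $t_{\partial Y}$ to $t_{f\partial Y}$.
\end{proof}

\begin{lemma}
\label{exclusion}
At most one member of a tripod is occupied.
\end{lemma}

\begin{proof}
Suppose that two members $Y_1$ and $Y_2$ are occupied. Let $Z$ be the complement
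of their union, and let $h\in N(Z)$ be pseudo-Anosov on $Z$. In the tree
$X(\partial Y_1\cup\partial Y_2)$, the lift $s(h)$ fixes a vertex of type $Y_1$,
a vertex of type $Y_2$, and hence the path between them. This passes through a
vertex of type $Z$, contrary to Lemma~\ref{local}(2).
\end{proof}

\begin{lemma}
\label{pants}
If no member of the tripod $(Y_1,Y_2,Y_3)$ is occupied, then some lift $P$ of
the complementary pair of pants to the universal cover lies in all three of the
regions $v(Y_i)$.
\end{lemma}

\begin{proof}
The vertices of $X(\partial Y_1\cup\partial Y_2\cup\partial Y_3)$ that lie in
the region $v(Y_i)$ span a subtree $R_i$. Let $i\neq j$, and let
$\phi=s(t_{\partial Y_j}^n)$, where $n\neq0$. By Proposition~\ref{vertex},
$\phi$ preserves $R_i$ and fixes $R_j$ pointwise. It therefore fixes a vertex
$z$ of $R_i$ nearest to $R_j$. Applying Lemma~\ref{star} to $X(\partial Y_j)$,
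we see that $z$ either lies in $R_j$, or has type $Y_j$ and is adjacent to
$R_j$. In the second case all neighbours of $z$ lie in $R_i$. So $R_i$ meets
$R_j$ in either case.

Three subtrees of a tree that meet pairwise have a common vertex. Since $R_i$
has no vertex of type $Y_i$, a common vertex is a lift of the pair of pants.
\end{proof}

\section{Pushing a Piece}

Fix a piece $Y$. Collapsing it to a point $y$ gives a closed surface $\Sbar$ of
genus at least 2. Set $\pibar=\pi_1(\Sbar,y)$. A path from $x$ into $Y$
determines a surjection $q:\pi\to\pibar$, whose kernel is preserved by every
lift of every element of $\G(Y')$. We thus have two homomorphisms
$$
\tau:\G(Y')\to\Aut\pibar \quad\text{and}\quad \theta:N(Y')\to\Aut\pibar.
$$
Here $\tau(f)$ is the mapping class of $(\Sbar,y)$ induced by $f$, and
$\theta(f)$ is the automorphism induced by $s(f)$. They differ by an inner
automorphism. Call $f\in\G(Y')$ a {\it push} of $Y$ if $\tau(f)$ is inner. If
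$f\in N$ is a push, then both $\tau(f)$ and $\theta(f)$ are elements of
$\pibar$.

Let $b$ be a separating curve on $\Sbar$, and let $\Xbar(b)$ be its tree. We use
the following description of this tree \cite{kls}. Its vertices $u$ correspond
to the isotopy classes of curves $b_u$ in $\Sbar-\{y\}$ that are isotopic to $b$
in $\Sbar$; the group $\pibar_u$ is the fundamental group of the side of $b_u$
that contains $y$. Two vertices are adjacent when their curves bound an annulus
containing $y$. An edge at $u$ is thus given by an arc from $y$ to $b_u$, and
its stabilizer is generated by the loop that follows this arc and goes once
around $b_u$.

Denote the side of $b_u$ that does not contain $y$ by $W_u$, and regard it as a
piece of $S$. If $u$ and $u'$ are adjacent, then $(Y,W_u,W_{u'})$ is a tripod.
We have $\tau(t_{\partial W_u})=(t_b)_u$, and $fW_u=W_{\tau(f)u}$ for every push
$f$ of $Y$.

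The homomorphism $q$ takes each vertex stabilizer of $X(\partial W_u)$ onto a
vertex stabilizer of $\Xbar(b)$. We can therefore define a map $F=F_b$ from the
vertex set of $\Xbar(b)$ to itself by
$$
\pibar_{F(u)}=q\big(\pi_{v(W_u)}\big).
$$
The vertices $u$ and $F(u)$ have the same type exactly when $W_u$ is unoccupied.
In that case, Proposition~\ref{vertex} gives
\begin{equation}
\label{twist}
\theta(t_{\partial W_u}^n)=(t_b)_{F(u)}^n
\quad\text{whenever } t_{\partial W_u}^n\in N.
\end{equation}
The same proposition shows that, for all vertices $u$,
\begin{equation}
\label{equiv}
F(\tau(f)u)=\theta(f)F(u)\quad\text{for every push $f\in N$ of $Y$.}
\end{equation}

\begin{lemma}
\label{simplicial}
The map $F$ is simplicial. It collapses the edge with ends $u,u'$ if and only if
one of $W_u$ and $W_{u'}$ is occupied.
\end{lemma}

\begin{proof}
By Lemma~\ref{exclusion} we may assume that $W_u$ is unoccupied. Choose $n\ne0$
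such that $t_{\partial W_u}^n\in N$. This element is supported in the complement
of $W_{u'}$, so its image under $s$ fixes $v(W_{u'})$. Its image under $\theta$
then fixes $F(u')$. By (\ref{twist}) and Lemma~\ref{star}, $F(u')$ is equal or
adjacent to $F(u)$. Comparing types, we find that they are equal exactly when
$W_{u'}$ is occupied.
\end{proof}

Let $b'$ be a second separating curve on $\Sbar$. Suppose that it is in minimal
position with $b$, and that they meet in $\ell>0$ points. An edge $e$ of
$\Xbar(b)$ is a lift of $b$ to the universal cover. The element $\gamma_e$ acts
on $\Xbar(b')$ with translation length $\ell$, and the edges of its axis are the
lifts of $b'$ that cross $e$.

\begin{lemma}
\label{axis}
If $F_b$ does not collapse $e$, then $F_{b'}$ maps the axis of $\gamma_e$ in
$\Xbar(b')$ isometrically onto the axis of $\gamma_{F_b(e)}$.
\end{lemma}

\begin{proof}
Let $u,u'$ be the ends of $e$, in order. Choose $n\ge2$ such that $N$ contains
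$t_{\partial W_u}^n$ and $t_{\partial W_{u'}}^n$. Their quotient
$f=t_{\partial W_u}^nt_{\partial W_{u'}}^{-n}$ is a push of $Y$. As $W_u$ and
$W_{u'}$ are unoccupied, (\ref{gamma}) and (\ref{twist}) give
$$
\tau(f)=\gamma_e^n \quad\text{and}\quad \theta(f)=\gamma_{F_b(e)}^n.
$$
Both have translation length $n\ell$ on $\Xbar(b')$. Let $z$ be a vertex on the
axis of $\gamma_e$. By (\ref{equiv}) and Lemma~\ref{simplicial}, $F_{b'}$ takes
the segment from $z$ to $\tau(f)z$ to a path of length at most $n\ell$ from
$F_{b'}(z)$ to $\theta(f)F_{b'}(z)$. Such a path has to be a segment of length
$n\ell$ in the axis of $\theta(f)$. Since $z$ is arbitrary, the lemma follows.
\end{proof}

We now apply this construction to two different members of one tripod.

\begin{proposition}
\label{one}
Exactly one member of every tripod is occupied.
\end{proposition}

\begin{proof}
In view of Lemma~\ref{exclusion}, we need only rule out a tripod $(Y_1,Y_2,Y_3)$
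with no occupied member. Let $Z$ be the complement of $Y_1\cup Y_2$. The pair of
pants of the tripod is a regular neighbourhood in $Z$ of $\partial Z\cup\alpha$,
where $\alpha$ is an arc from $\partial Y_1$ to $\partial Y_2$. Since $Z$ has
positive genus, there is a second such arc $\alpha^*$, disjoint from $\alpha$,
for which the loop formed from $\alpha$, $\alpha^*$ and arcs in $\partial Z$ has
non-zero class $a$ in the free abelian group
$$
M=H/\big(H_1(Y_1)+H_1(Y_2)\big).
$$
The arc $\alpha^*$ determines a second tripod $(Y_1,Y_2,Y_3^*)$.

Take $Y=Y_1$ and $b=\partial Y_2$. Let $u$ be the vertex of $\Xbar(b)$ with
$W_u=Y_2$, and let $e$ and $e^*$ be the edges at $u$ given by $\alpha$ and
$\alpha^*$. The pieces attached to their other ends are $Y_3$ and $Y_3^*$. In
particular, $F_b$ does not collapse $e$.

In $\Sbar$, the union $\beta=\alpha\cup\alpha^*$ is an arc from $b$ to itself
through $y$. Close it up with a non-separating arc of $Y_2$ to obtain a curve
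$c$, and choose a curve $d$ in $Y_2$ that meets $c$ once. The boundary $b'$ of a
regular neighbourhood of $c\cup d$ is a separating curve, which $b$ cuts into
four arcs. The two outside $Y_2$ are parallel to $\beta$, and the two inside are
homologous to $\pm d$ relative to $b$. All four are essential, so $b$ and $b'$
are in minimal position.

Some lift $\epsilon$ of $b'$ crosses $e$ and $e^*$ consecutively. By
Lemma~\ref{axis}, $F_{b'}$ does not collapse $\epsilon$. Applying the lemma
again, with $b$ and $b'$ exchanged, we see that $F_b$ does not collapse $e^*$,
and that $F_b(e)$ and $F_b(e^*)$ are crossed consecutively by a lift of $b'$.
Their common vertex $F_b(u)$ has the same type as $u$, so the arc of $b'$
between them is parallel to $\beta$. We conclude that $Y_3^*$ is unoccupied, and
that
\begin{equation}
\label{step}
\text{an element of $\pibar$ taking $F_b(e)$ to $F_b(e^*)$ has class $\pm a$ in
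$M$.}
\end{equation}

Lemma~\ref{pants} now applies to both tripods. Let $P$ and $P^*$ be the
resulting lifts of pairs of pants. Lift $\alpha$ to an arc in $P$, and denote by
$l_i$ the lift of $\partial Y_i$ on which it has an end. Define $l_i^*$ in the
same way using $\alpha^*$ and $P^*$. Choose $w_i\in\pi$ with $l_i^*=w_il_i$, and
denote its class in $M$ by $a_i$. Since $l_1$ is joined to $l_2$ by a lift of
$\alpha$, and to $w_1^{-1}w_2l_2$ by a lift of $\alpha^*$,
\begin{equation}
\label{difference}
a_2-a_1=\pm a.
\end{equation}

The stabilizer of $l_2$ preserves $P$, and so lies in
$\pi_{v(Y_2)}\cap\pi_{v(Y_3)}$. Its image in $\pibar$ therefore fixes the edge
$F_b(e)$. It follows that the image of $l_2$ in the universal cover of $\Sbar$
is $F_b(e)$. Likewise the image of $l_2^*$ is $F_b(e^*)$. So $a_2=\pm a$ by
(\ref{step}). The same argument with $Y_1$ and $Y_2$ exchanged, and with the
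same $P$ and $P^*$, gives $a_1=\pm a$. But then $a_2-a_1$ is $0$ or $\pm2a$,
which contradicts (\ref{difference}).
\end{proof}

\begin{corollary}
\label{descent}
Suppose that the piece $Y$ is unoccupied.
\begin{enumerate}
\item If $W$ is an occupied piece that lies in a tripod with $Y$, then $fW$ is
occupied for every push $f$ of $Y$, whether or not $f\in N$.
\item The Birman sequence of $\Sbar$ has a section over a subgroup that contains
a non-zero power of every separating twist of $\Sbar$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $b$ be a separating curve on $\Sbar$. By Proposition~\ref{one}, exactly one
of $W_u$ and $W_{u'}$ is occupied whenever $u$ and $u'$ are adjacent in
$\Xbar(b)$. So whether $W_u$ is occupied depends only on the type of $u$. Since
$\pibar$ preserves types, this proves (1).

It also shows that $F_b$ collapses every edge, and so is constant. If $f\in N$
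is a push of $Y$, then (\ref{equiv}) implies that $\theta(f)\in\pibar$ fixes a
vertex of $\Xbar(b)$, for every $b$. Two separating curves fill $\Sbar$, so
$\theta(f)=1$. Thus $\theta$ factors through the image of $N(Y')$ in the mapping
class group of $\Sbar$, and is a section over it. This image contains a non-zero
power of each $t_b$.
\end{proof}

\section{Colourings}

In this section $S$ has genus 3, unless stated otherwise. Every piece is then a
one-holed torus, and any two disjoint pieces lie in a tripod.

\begin{lemma}
\label{generators}
For each piece $Y$, the group $T_3$ is generated by elements that preserve $Y$
and by pushes of pieces disjoint from $Y$.
\end{lemma}

\begin{proof}
We check that Johnson's generators \cite[Main Theorem]{johnson:1} have this
form. Write $S$ as the double cover of the Riemann sphere branched over
$1,\dots,7,\infty$, and let $c_i$ be the curve over the interval $[i,i+1]$. All
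pieces are equivalent under $\G_3$, so we may take $Y$ to be a neighbourhood of
$c_1\cup c_2$. It is the preimage of a disk $D$ whose branch points are $1,2,3$.

Johnson's generators are the maps associated to the odd subchains of
$(c_1,\dots,c_6)$, together with the map associated to one further chain of
length 3, which is disjoint from $c_1\cup c_2$. This last map preserves $Y$. The
subchains of lengths 1 and 5 give the identity on the closed surface. A subchain
of length 3 lies over a path that runs from left to right through a set $I$ of
four of the points $1,\dots,7$. The associated map is the bounding pair map
$f=t_ct_{c'}^{-1}$, where $c\cup c'$ is the preimage of the boundary of a
regular neighbourhood $D_I$ of the path.

The path crosses the line $\operatorname{Re}z=7/2$ at most once. We may thus
assume that $\partial D$ and $\partial D_I$ meet at most twice. Let $r$ be the
number of elements of $I\cap\{1,2,3\}$. If $r$ is 0 or 3, the two circles can be
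made disjoint, and $f$ preserves $Y$. If $r=1$, then $D_I-D$ is a disk with
three branch points. If $r=2$, then so is the complement of $D\cup D_I$. In both
cases the preimage of this disk gives a piece $W$ that is disjoint from $Y$ and
from $c\cup c'$. The side of $c\cup c'$ that contains $W$ has genus 1, and
becomes an annulus when $W$ is collapsed. So $f$ is a push of $W$.
\end{proof}

A {\it Kochen--Specker colouring} of a ring is a function from its idempotents
to $\{0,1\}$ that takes the value 1 on exactly one member of each finite family
of pairwise orthogonal idempotents with sum 1. We need the case $n=3$ of the
following result.

\begin{theorem}[Ben-Zvi, Ma and Reyes \cite{bmr}]
\label{ks}
If $n\ge3$, then $M_n(\Z)$ has no Kochen--Specker colouring. \qed
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that there is a section over $N$ in some genus $g\ge3$. By
Lemma~\ref{exclusion}, some piece of genus 1 is unoccupied. Using
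Corollary~\ref{descent}(2) repeatedly, we reduce to the case $g=3$.

Let $Y$ be an occupied piece, and let $f$ be one of the generators in
Lemma~\ref{generators} or the inverse of one. Suppose that $h\in T_3$ and that
$hY$ is occupied. Then $hfh^{-1}$ either preserves $hY$, or is a push of a piece
disjoint from $hY$. Such a piece is unoccupied by Lemma~\ref{exclusion}. So
$hfY$ is occupied, by Corollary~\ref{descent}(1). Induction on word length shows
that every piece in the $T_3$-orbit of $Y$ is occupied.

The homology $V=H_1(Y)$ of a piece is a unimodular sublattice of $H$ of rank 2.
The stabilizer of $Y$ in $\G_3$ maps onto $Sp(V)\times Sp(V^\perp)$, so any two
pieces with the same homology lie in one $T_3$-orbit. Since $\G_3$ maps onto
$Sp(H)$, each orthogonal decomposition of $H$ into three such sublattices comes
from a tripod. We can therefore set $\mu(V)=1$ if the pieces with homology $V$
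are occupied, and $\mu(V)=0$ if they are not. By Proposition~\ref{one},
\begin{equation}
\label{sum}
\mu(V_1)+\mu(V_2)+\mu(V_3)=1
\end{equation}
for every such decomposition $H=V_1\oplus V_2\oplus V_3$.

Identify $H$ with the direct sum of $\Z^3$ and its dual, with the standard
symplectic form. An idempotent $E\in M_3(\Z)$ of rank 1 gives the unimodular
sublattice
$$
V_E=\operatorname{im}E\oplus\operatorname{im}{}^t\!E.
$$
Three orthogonal idempotents of rank 1 give an orthogonal decomposition of $H$.
Colour $E$ by $\mu(V_E)$ and $1-E$ by $1-\mu(V_E)$, and colour the idempotents 0
and 1 by 0 and 1. By (\ref{sum}), this is a Kochen--Specker colouring of
$M_3(\Z)$, contrary to Theorem~\ref{ks}.
\end{proof}

\section{The Lower Central Series of $T_g$}
\label{deep}

Ershov and He \cite{ershov-he} proved that, if $k\ge2$, $g\ge8k-4$ and
$N=L^kT_g$, then $T_g/[N,N]$ is nilpotent. Theorem~\ref{lcs} is therefore a
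special case of the following result.

\begin{proposition}
\label{nilpotent}
Let $g\ge6$, and let $N$ be a subgroup of $T_g$ that is normal in $\G_g$. If
$T_g/[N,N]$ is nilpotent, then (\ref{birman}) has no section over $N$.
\end{proposition}

For the rest of the paper, suppose that $s$ is a section over such a group $N$.
Let $Z$ be a subsurface of genus at least 2 with one boundary component. Then
$N(Z)$ contains a term of the lower central series of the free group in
(\ref{pa}). So it is non-abelian, and contains an element that is pseudo-Anosov
on $Z$.

Denote by $J_m$ the subgroup of $\G_{g,1}$ that acts trivially on
$\pi/L^{m+1}\pi$. Thus $J_1=p^{-1}(T_g)$, and $J_2$ contains all separating
twists. The $J_m$ are normal subgroups with trivial intersection, and
$[J_m,J_n]\subseteq J_{m+n}$. There is an equivariant embedding
\begin{equation}
\label{johnson}
J_m/J_{m+1}\hookrightarrow\Hom(H,L^{m+1}\pi/L^{m+2}\pi),
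\end{equation}
whose target is torsion free \cite{labute}. So $J_1/J_{m+1}$ is a finitely
generated, torsion free nilpotent group.

\subsection{Elements with small support}

Call $\phi\in\G_{g,1}$ {\it small} if it is supported in a piece
$Y\subset S-\{x\}$ of genus 3, and $p(\phi)\in[N(Y),N(Y)]$. Every conjugate of a
small element is small.

\begin{lemma}
\label{dichotomy}
Suppose that $\phi_1,\phi_2\in J_m$ are small, and that the corresponding pieces
$Y_1$ and $Y_2$ are disjoint. Then $s(p(\phi_i))\equiv\phi_i$ modulo $J_{m+1}$
for at least one $i$.
\end{lemma}

\begin{proof}
The groups $G_1=s(N(Y_1))$ and $G_2=s(N(Y_1'))$ commute and act on
$X(\partial Y_1)$. Choose $\psi_1\in G_1$ and $\psi_2\in G_2$ whose images in
$\G_g$ are pseudo-Anosov on $Y_1$ and $Y_1'$, respectively. The fixed set of
each is non-empty by Lemma~\ref{elliptic}, and bounded by Lemma~\ref{local}(2).
Since $G_2$ preserves the fixed set of $\psi_1$, it fixes a vertex. Its fixed
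set is bounded and is preserved by $G_1$. So $G_1$ and $G_2$ fix a common vertex
$v$.

Suppose that $v$ has type $Y_1'$. For $f\in N(Y_1)$, write $s(f)=w(f)f_v$. Then
$w:N(Y_1)\to\pi_v$ is a homomorphism whose image is fixed by $\psi_2$. By
Lemma~\ref{local}(2), this image is cyclic. So $s(f)=f_v$ for $f=p(\phi_1)$. Now
$\phi_1$ is also the identity on the stabilizer of a vertex of type $Y_1'$. It
is therefore conjugate to $f_v$ by an element of $\pi$, and the congruence for
$i=1$ follows from $[\pi,J_m]\subseteq J_{m+1}$.

Suppose that $v$ has type $Y_1$. Since $N(Y_2)\subseteq N(Y_1')$, the same
argument shows that $s(f)=f_v$ for $f=p(\phi_2)$. The region $v$ lies in a
vertex $v'$ of $X(\partial Y_2)$ of type $Y_2'$, and $f_v=f_{v'}$ by uniqueness.
The congruence for $i=2$ follows as before.
\end{proof}

\begin{lemma}
\label{small}
If $\phi\in J_m$ is small, then $s(p(\phi))\equiv\phi$ modulo $J_{m+1}$.
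\end{lemma}

\begin{proof}
The group $T_g$ is finitely generated \cite{johnson:1}. Hence so is the subgroup
$N/[N,N]$ of the nilpotent group $T_g/[N,N]$. The rational Malcev Lie algebras
$\n$ of $N/L^{m+1}N$ and $\j$ of $J_1/J_{m+1}$ are thus finite dimensional. The
group $\G_{g,1}$ acts on both by conjugation, and $s$ induces a linear map
$\sigma:\n\to\j$.

Every Dehn twist acts unipotently on $\j$, by (\ref{johnson}). It also acts
unipotently on $H_1(T_g;\Q)\cong(\Lambda^3H/H)\otimes\Q$ \cite{johnson:3}, and
hence on each $(L^rT_g/L^{r+1}T_g)\otimes\Q$. Since $[N,N]$ contains some
$L^rT_g$, the module $H_1(N;\Q)$ is a finite iterated extension of subquotients
of these. So twists act unipotently on it, and consequently on $\n$. As twists
generate $\G_{g,1}$, the Zariski closure $G$ of its image in $GL(\n\oplus\j)$ is
connected, and therefore irreducible.

Consider the closed subset
$$
C=\{f\in G:\sigma(f\cdot\log p(\phi))=f\cdot\log\phi\}.
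$$
The image of $f\in\G_{g,1}$ lies in $C$ exactly when the lemma holds for
$f\phi f^{-1}$. Since $g\ge6$, there is an $h\in\G_{g,1}$ that moves the piece
supporting $\phi$ off itself. Applying Lemma~\ref{dichotomy} to the conjugates
of $\phi$ by $f$ and $fh$, we see that $C\cup Ch^{-1}$ contains the image of
$\G_{g,1}$. It is closed, and so equals $G$. Irreducibility implies that $C=G$.
\end{proof}

\begin{lemma}
\label{derivation}
Let $\delta$ be a derivation of positive degree of a free Lie algebra over $\Q$
on at least three letters. If $\delta$ vanishes in degree 2, then $\delta=0$.
\end{lemma}

\begin{proof}
For distinct letters $a$ and $b$, the relation $\delta[a,b]=0$ reads
$$
\delta(a)\,b=b\,\delta(a)-a\,\delta(b)+\delta(b)\,a
$$
in the free associative algebra. So each word that occurs in $\delta(a)$ begins
with $a$ or $b$. There are two choices of $b$, so each begins with $a$. Order
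the letters with $a$ last. The lexicographically first word of a non-zero
homogeneous Lie element is a Lyndon word \cite[Chapt.~5]{reutenauer}, and no
Lyndon word of length at least 2 begins with the last letter. Hence
$\delta(a)=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{nilpotent}}

Build $S$ by removing $g$ small disks from the Riemann sphere, centred at the
successive vertices of a convex polygon, and attaching a one-holed torus to each
boundary circle. Put $x$ at $\infty$. For $I\subseteq\{1,\dots,g\}$, let $Y_I$
be the subsurface that corresponds to a neighbourhood of the convex hull of the
disks indexed by $I$. Let $B$ be the complement of the $g$ tori. Join $x$ to
$Y_{12}$ by an arc in $B$, and let $A\subset\pi$ be the fundamental group of
$Y_{12}$. It is free of rank 4. It is also a retract of $\pi$, as one sees by
collapsing $S$ onto the double of $Y_{12}$ and folding. So $A\cap L^r\pi=L^rA$
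for all $r$.

Choose a non-trivial element of $[N(Y_{12}),N(Y_{12})]$. Let $\phi$ be its lift
that is supported in $Y_{12}$, and let $m\ge1$ be the largest integer with
$\phi\in J_m$. Then $\phi$ preserves $A$ and is the identity on
$\pi_1(Y_{12}',x)$. These two groups generate $\pi$, so the leading term of
$\phi$ is a non-zero derivation $\delta$ of degree $m$ of the free Lie algebra
$\bigoplus_r(L^rA/L^{r+1}A)\otimes\Q$.

Let $w\in A$ be a loop in $B$ around $\partial Y_1$. Its class in degree 2 is
$[a,b]$, where $a,b$ is a basis of $H_1(Y_1)$. The $Sp_2(\Z)$-translates of this
class span the degree 2 part, where $Sp_2(\Z)$ denotes the symplectic group of
$H_1(Y_{12})$. By Lemma~\ref{derivation}, after conjugating $\phi$ by a mapping
class supported in $Y_{12}$, we may assume that $\delta[a,b]\neq0$. Then
$$
z=[\phi,w]=\phi(w)w^{-1}
$$
lies in $L^{m+2}A$, but not in $L^{m+3}A$. Since a free Lie algebra of rank 4
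has trivial centre, the inner automorphism $z$ does not lie in $J_{m+3}$.

On the other hand, the mapping class $w\in\G_{g,1}$ is supported in $B$. The
mapping class group of $(B,x)$ is a quotient of the framed pure braid group on
$g$ strings. So $w$ is a product of twists $t_{\partial Y_i}^{\pm1}$ and
$t_{\partial Y_{ij}}^{\pm1}$, and $z$ is a product of conjugates of the
commutators $[\phi,t]$, where $t$ runs over these twists. Each such commutator
lies in $J_{m+2}$. If the curve of $t$ is disjoint from $Y_{12}$, the commutator
is trivial. If not, then $\phi$ and $t$ are both supported in some $Y_{12j}$,
and the commutator is small. Applying Lemma~\ref{small} to each factor gives
$$
z\equiv s(p(z))\pmod{J_{m+3}}.
$$
But $p(z)=1$, as $z\in\pi$. So $z\in J_{m+3}$, a contradiction. \qed

\end{document}
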